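\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\CC{{\mathbb C}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Remk}[Thm]{Remark}

\begin{document}

\title[Secant defective manifolds: an elementary proof]{An elementary classification of secant defective manifolds near the extremal case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\P^N$ be a nondegenerate secant defective complex manifold of dimension $n$ whose secant variety is not $\P^N$, and write $N=\binom{n+2}{2}-1-\epsilon$. K.~Han bounded the secant defect of $X$ in terms of $\epsilon$. For $\epsilon\le n-2$ he proved that $X$ is an LQEL-manifold of type $1$, and deduced a classification. His arguments rest on the Scorza lemma and on the classification of conic-connected manifolds.

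We give a short proof of these results which uses neither. A rank count and the implicit function theorem show that the general entry locus is a smooth conic. Two Taylor coefficients of this conic then give a parametrization of $X$ by quadrics.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\P^N$ be a \emph{manifold} of dimension $n$, by which we mean a smooth irreducible complex projective variety, and assume that $X$ spans $\P^N$. The lines joining two distinct points of $X$ sweep out a dense subset of the \emph{secant variety} $SX$. The number $\delta=2n+1-\dim SX$ is the \emph{secant defect}, and $X$ is \emph{secant defective} when $\delta>0$.

Secant defective surfaces and threefolds were classified by Severi and Scorza, and fourfolds by Chiantini, Ciliberto and Russo; see \cite{CCR} for the history. In arbitrary dimension the starting point is the following bound from \cite{Z}, where $M(n)=\binom{n+2}{2}-1$.

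\begin{Thm}[Zak]
If $X$ is secant defective and $n\ge2$, then $N\le M(n)$. The bound is attained only by the Veronese variety $v_2(\P^n)$.
\end{Thm}

Put $\epsilon=M(n)-N$ and suppose $SX\ne\P^N$. Mu\~noz, Sierra and Sol\'a Conde \cite{MSS} treated the case $\epsilon=1$. Han \cite{H} bounded $\delta$ for every $\epsilon$, and proved that for $\epsilon\le n-2$ one has $\delta=1$ and two general points of $X$ lie on a conic in $X$. He shows that a general tangential projection of $X$ has birational Gauss map, and obtains the conics from the Scorza lemma (see \cite[Theorem 3.3.3]{R}). To list the manifolds that occur, he then applies the classification of conic-connected manifolds by Ionescu and Russo \cite{IR1}, which depends on Mori theory, and further results on lines in Fano manifolds.

Here we prove Han's theorem (Theorem \ref{main}) and his classification (Corollary \ref{class}) directly. The idea is to regard a general point $p\in SX$ as a point on a \emph{tangent} line of $X$. The implicit function theorem then confines the points near $p$ at which $SX$ has the same tangent space as at $p$ to a smooth surface. This surface contains infinitely many lines through $p$, so it is a plane, and the plane cuts a conic on $X$. The only results of projective geometry that we quote are Terracini's lemma, the trisecant lemma, and the theorem of Fulton--Hansen and Zak on tangents and secants. All three also underlie the earlier proof. We do not need the Scorza lemma, the linearity of Gauss fibres, or any deformation theory of rational curves.

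Several ingredients are known. Formula \eqref{tan} goes back to Terracini (see \cite{GH,L}). Lemma \ref{onto} is \cite[Proposition 1.2]{IR2}, and the inequality $\delta\le n/2$ is Zak's; we include their short standard proofs. The count in Lemma \ref{lin}(b) is the one Han applies to the tangent spaces of $v_2(\P^{n-1})$. Landsberg \cite{L} studied the Gauss fibres of degenerate tangent varieties by means of the second fundamental form, and the kernel \eqref{ker} appears in his work. It is standard to pass from a linear cone of secants to a quadric by the trisecant lemma; see \cite[\S2]{CCR}, and \cite{O} for the manifolds on which the Gauss fibres of $SX$ are as small as possible. Finally, the first half of the proof of Corollary \ref{class} is a variant, for projected Veronese varieties, of Bompiani's characterization of Veronese varieties by their curves through one point; see Tr\'epreau \cite{T}.

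\section{Preliminaries}

Throughout, $X\subset\P^N$ is a nondegenerate manifold of dimension $n\ge2$ with $\delta\ge1$ and $SX\ne\P^N$, and $\epsilon=M(n)-N$. Since $X\subsetneq SX\subsetneq\P^N$, the codimension of $X$ is at least two. We write $T_xX$ for the projective tangent space and $\widehat X\subset\CC^{N+1}$ for the affine cone. A \emph{secant line} is a line through two distinct points of $X$.

For general $p\in SX$, the \emph{entry locus} $\Sigma_p$ is the closure of the set of points of $X$ lying on secant lines through $p$. The triples $(y,z,p)$ with $y\ne z$ in $X$ and $p\in\langle y,z\rangle$ form an irreducible variety of dimension $2n+1$, and a line through $p\notin X$ meets $X$ in a finite set. Hence $\Sigma_p$ has pure dimension $\delta$, and infinitely many secant lines pass through $p$. One calls $X$ an \emph{LQEL-manifold of type $\delta$} if two general points $y,z\in X$ lie on a $\delta$-dimensional quadric contained in $X$. This holds whenever the general $\Sigma_p$ is a quadric, as one sees by taking $p$ general on $\langle y,z\rangle$.

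We use three classical results. For the first two see \cite[II.1.10]{Z} and \cite{FH}, \cite[I.1.4]{Z}. The third follows from the case of curves \cite[III, \S1]{ACGH} by taking a general linear section.

\begin{Thm}[Terracini's lemma]\label{ter}
If $y\ne z$ are points of $X$ and $p\in\langle y,z\rangle$, then $\langle T_yX,T_zX\rangle\subseteq T_pSX$. For $p$ in a dense open subset of $SX$, equality holds for all such $y,z$.
\end{Thm}

\begin{Thm}[Fulton--Hansen, Zak]\label{fh}
Let $Y\subseteq X$ be an irreducible closed subvariety, and let $S(Y,X)$ be the join of $Y$ and $X$. Then either $\dim S(Y,X)=\dim Y+n+1$ or $S(Y,X)=\bigcup_{y\in Y}T_yX$.
\end{Thm}

\begin{Thm}[Trisecant lemma]\label{tri}
A general secant line of a nondegenerate variety of codimension at least two meets it in exactly two points, and is tangent at neither.
\end{Thm}

Fix a general point $x\in X$. Choose an affine chart $\CC^N=V\oplus W$ with origin $x$, in which $V$ is the tangent space of $X$. Near $x$, the manifold $X$ is the graph of a holomorphic map
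\[
F=q+F_3+F_4+\cdots:(V,0)\longrightarrow W,
\]
with $q$ quadratic and $F_k$ homogeneous of degree $k$. Write $q(u)=Q(u^2)$, where the linear map $Q:S^2V\to W$ is the \emph{second fundamental form}. The tangent spaces at the points near $x$ are parametrized by
\[
\psi(u,w)=\bigl(u+w,\ F(u)+dF_u(w)\bigr).
\]
The differential of $\psi$ at $(0,v)$ is $(a,b)\mapsto(a+b,\,2Q(va))$.

As $\delta\ge1$, Theorem \ref{fh} with $Y=X$ says that $SX$ is the union of the tangent spaces of $X$. So for general $v\in V$, the point $p=\psi(0,v)$ is a general point of $SX$. By generic smoothness we have, in our chart,
\begin{equation}\label{tan}
T_pSX=V\oplus Q(vV),\qquad\text{so that}\qquad \dim Q(vV)=n+1-\delta.
\end{equation}

\begin{Lem}\label{onto}
The map $Q$ is surjective. Hence $\dim\ker Q=\binom{n+1}{2}-(N-n)=\epsilon$.
\end{Lem}

\begin{proof}
Let $Z$ be the closure of the projection of $\widehat X\subset\CC\oplus V\oplus W$ to $W$. It is an irreducible cone spanning $W$. For general $y\in X$, generic smoothness and Theorem \ref{ter} give
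\[
\dim Z=\dim\langle T_xX,T_yX\rangle-n=n+1-\delta.
\]
The cone $Z$ contains $q(u)=\lim_{t\to0}t^{-2}F(tu)$ for every $u\in V$, and $dq$ has generic rank $n+1-\delta$ by \eqref{tan}. Thus $q(V)$ is dense in $Z$, and so it spans $W$.
\end{proof}

\begin{Lem}\label{lin}
\begin{itemize}
\item[(a)] The set $J=\{([v],[w])\in\P(V)\times\P(V):Q(vw)=0\}$ has dimension at most $\epsilon-1$.
\item[(b)] If $v,w$ are independent vectors of a finite-dimensional vector space $U$, then $vU+wU\subseteq S^2U$ has dimension $2\dim U-1$.
\end{itemize}
\end{Lem}

\begin{proof}
By unique factorization of polynomials, the multiplication map $J\to\P(\ker Q)$ has finite fibres, and $vU\cap wU=\CC vw$.
\end{proof}

\section{Conics and classification near the extremal case}

We can now prove \cite[Theorem 2.1]{H}, with a slightly more precise second part.

\begin{Thm}\label{main}
Let $X\subset\P^{N}$, $N=M(n)-\epsilon$, be a nondegenerate manifold of dimension $n\ge2$ with secant defect $\delta\ge1$ and $SX\ne\P^N$.
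\begin{itemize}
\item[(i)] If $\epsilon\le n-2$, then $\delta=1$. If $\epsilon\ge n-1$, then $\delta\le\min\{\epsilon-n+2,\,n/2\}$.
\item[(ii)] If $\epsilon\le n-2$, then $X$ is an LQEL-manifold of type $1$. More precisely, for general $x\in X$ and general $p\in T_xX$, the entry locus $\Sigma_p$ is a smooth conic tangent to $\langle x,p\rangle$ at $x$. In particular, two general points of $X$ lie on a smooth conic in $X$.
\end{itemize}
\end{Thm}

\begin{proof}
Let $v\in V$ be general and $p=\psi(0,v)$.

\smallskip
(i) Suppose $\delta\ge2$. By \eqref{tan}, the fibre of $J$ over $[v]$ is a $\P^{\delta-2}$. Lemma \ref{lin}(a) gives $(n-1)+(\delta-2)\le\epsilon-1$, that is, $\delta\le\epsilon-n+2$. This proves everything except $\delta\le n/2$.

For that bound, let $Y$ be a component of $\Sigma_p$. By Theorem \ref{ter}, the proper subspace $T_pSX$ contains $T_yX$ for general, hence all, $y\in Y$. It does not contain $X$, so it does not contain $S(Y,X)$. Theorem \ref{fh} now gives $\delta+n+1=\dim S(Y,X)\le\dim SX=2n+1-\delta$.

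\smallskip
(ii) Here $\delta=1$, so $w\mapsto Q(vw)$ is injective by \eqref{tan}. Thus $q(v)\ne0$, and $\psi$ is an isomorphism from a neighbourhood of $(0,v)$ onto a neighbourhood of $p$ in $SX$.

\smallskip
\emph{Step 1: a curve through $x$.}
Let $\bar F$ be $F$ modulo $Q(vV)$, and put $g(u)=d\bar F_u\in\operatorname{Hom}(V,W/Q(vV))$. Then $g(0)=0$ and
\begin{equation}\label{ker}
\ker dg_0=\{w\in V:Q(wV)\subseteq Q(vV)\}=\CC v.
\end{equation}
Indeed, if $w\notin\CC v$, then Lemmas \ref{onto} and \ref{lin}(b) give
\[
\dim Q(vV+wV)\ge 2n-1-\epsilon>n=\dim Q(vV).
\]
So some $n-1$ components of $g$ have independent differentials at $0$. Their common zeros form a smooth curve germ $\Gamma\subset V$, tangent to $v$ at $0$. Let $\Gamma'\subset X$ be the graph of $F$ over $\Gamma$. The image under $\psi$ of the germ at $(0,v)$ of
\[
\{(u,w):u\in\Gamma,\ w\text{ is tangent to }\Gamma\text{ at }u\}
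\]
is a smooth surface germ $D$ at $p$. It is swept out by the tangent lines of $\Gamma'$.

\smallskip
\emph{Step 2: every secant line through $p$ lies in $D$ near $p$.}
Let $p'=\psi(u,w)$ be a point close to $p$ on such a line. By Theorem \ref{ter}, $T_{p'}SX=T_pSX=V\oplus Q(vV)$. Hence the differential of $\bar F(u)+d\bar F_u(w)$ vanishes at $(u,w)$. Its partial derivatives with respect to $w$ and $u$ are $g(u)$ and $g(u)+dg_u(w)$. Thus $g(u)=0$ and $dg_u(w)=0$, and so $p'\in D$.

\smallskip
\emph{Step 3: the conic.}
By Step 2, all secant lines through $p$ lie in the projective tangent plane $L$ of $D$ at $p$. There are infinitely many of them, so the analytic germ $D\cap L$ is not a curve. Therefore $D=L$ near $p$. It follows that $L$ contains the tangent lines of $\Gamma'$, and hence $\Gamma'$ itself.

Since $p\notin X$, we have $L\not\subset X$. Let $C$ be the union of the curves in $L\cap X$; it contains $\Gamma'$ and $\Sigma_p$. The general point $p$ lies on a secant line as in Theorem \ref{tri}. This line lies in $L$, so $\deg C\le2$. The germ $\Gamma'$ is not contained in a line, because $q(v)\ne0$. Hence $C$ is a smooth conic, tangent to $v$ at $x$, and $\Sigma_p=C$.
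\end{proof}

\begin{Remk}
The proof identifies the whole entry locus, so $X$ is even a QEL-manifold in the terminology of \cite{H}. Once $\delta=1$ is known, the hypothesis on $\epsilon$ is used only for \eqref{ker}.
\end{Remk}

The classification \cite[Corollary 2.3]{H} follows in the same coordinates. For a linear subspace $\P^s\subset\P^n$, let $B^n_s\subset\P^{M(n)-\binom{s+2}{2}}$ be the projection of $v_2(\P^n)$ from $\langle v_2(\P^s)\rangle$. We allow $s=-1$, in which case $B^n_{-1}=v_2(\P^n)$.

\begin{Coro}\label{class}
Let $X$ be as in Theorem \ref{main}, with $\epsilon\le n-2$. Then, for some $s\ge-1$ with $\binom{s+2}{2}\le\epsilon$, the manifold $X$ is projectively equivalent to $B^n_s$ or to an isomorphic projection of $B^n_s$ into $\P^{M(n)-\epsilon}$.
\end{Coro}

\begin{proof}
\emph{Step 1: $X$ is parametrized by quadrics.}
For general $v\in V$, Theorem \ref{main} gives a smooth conic in $X$ tangent to $v$ at the origin. Parametrize it as
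\begin{equation}\label{conic}
t\longmapsto\frac{(tv+t^2a,\ t^2b)}{1+\alpha t+\beta t^2},\qquad a\in V,\quad b\in W,\quad\alpha,\beta\in\CC.
\end{equation}
After the substitution $t\mapsto t/(1-\alpha t/2)$ we may assume $\alpha=0$. Since the conic lies on the graph of $F$,
\[
F\bigl(tv+t^2a-t^3\beta v+O(t^4)\bigr)=t^2b-t^4\beta b+O(t^5).
\]
The coefficient of $t^2$ gives $b=q(v)$. Those of $t^3$ and $t^4$ give
\begin{equation}\label{coef}
2Q(va)=-F_3(v),\qquad \beta\,q(v)=q(a)+(dF_3)_v(a)+F_4(v).
\end{equation}

Let $\Delta\subset V$ be the closed cone of those $v$ for which $w\mapsto Q(vw)$ is not injective. By Lemma \ref{lin}(a), $\dim\Delta\le\epsilon\le n-2$. For $v\notin\Delta$, the equations \eqref{coef} are linear systems, first for $a$ and then for $\beta$, with injective coefficient matrices. They are solvable for general $v$, hence for all $v\notin\Delta$. By Cramer's rule the unique solutions $a(v)$ and $\beta(v)$ are regular on $V\setminus\Delta$. As $\Delta$ has codimension at least two, they are polynomials, and \eqref{coef} shows that they are homogeneous of degree two.

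Put $U=\CC\oplus V$ and define a linear map $m:S^2U\to\CC\oplus V\oplus W$ by
\[
m\bigl((r,v)^2\bigr)=\bigl(r^2+\beta(v),\ rv+a(v),\ q(v)\bigr).
\]
Setting $t=1/r$ in \eqref{conic} shows that $m(z^2)\in\widehat X$ for general, hence all, $z\in U$. The resulting map
\[
f:\P(U)\dashrightarrow X,\qquad [z]\longmapsto[m(z^2)],
\]
is an immersion at $[1:0]$, so it is dominant. Since $X$ is nondegenerate, $m$ is surjective and $\dim\ker m=\epsilon$.

\smallskip
\emph{Step 2: the base locus is linear.}
The map $f$ is injective outside its base locus. Indeed, suppose $f([y])=f([z])$ with $[y]\ne[z]$. The tangent space of $\widehat X$ at $m(y^2)$, which has dimension $n+1$, then contains $m(yU+zU)$. By Lemma \ref{lin}(b) the latter has dimension at least $2n+1-\epsilon>n+1$, a contradiction.

Let $A=\{y\in U:m(y^2)=0\}$. For $0\ne y\in A$ and $z\in U$ we claim that
\begin{equation}\label{base}
m(yz)=0\iff m(z^2)=0.
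\end{equation}
We may assume $y,z$ independent. We have $m((z+ty)^2)=m(z^2)+2t\,m(yz)$. If exactly one of the two vectors in \eqref{base} vanished, $f$ would contract the line through $[y]$ and $[z]$, contrary to injectivity. By \eqref{base}, $A$ is a linear subspace and $S^2A\subseteq\ker m$. Writing $\dim A=s+1$, we get $\binom{s+2}{2}\le\epsilon$.

Thus $m$ induces a linear projection of $B^n_s\subset\P(S^2U/S^2A)$ which is birational onto $X$. Choose a complement $A'$ of $A$. For $y\in A$ and $z\in A'$ we have $(z+y)^2\equiv z(z+2y)$ modulo $S^2A$. So $B^n_s$ is the image of the projective bundle
\[
\{([z],[w]):[z]\in\P(A'),\ [w]\in\P(A\oplus\CC z)\}
\]
under multiplication. Every point of $B^n_s$ is therefore represented by $z^2$ or by $yz$, with $z\notin A$ and $0\ne y\in A$. By \eqref{base}, $m$ kills none of these, so the centre of the projection misses $B^n_s$. The projection $B^n_s\to X$ is then a finite birational morphism onto a smooth variety, hence an isomorphism.
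\end{proof}

A threefold from Scorza's list shows that $n-2$ cannot in general be replaced by $n-1$ in Corollary \ref{class}.

\begin{Ex}
Let $X\subset\P^7$ be a general hyperplane section of the Segre variety $\P^2\times\P^2\subset\P^8$. Its secant variety lies in the section of the determinantal cubic, so $X$ is secant defective, with $n=3$ and $\epsilon=2$. It has degree $6$, whereas $v_2(\P^3)$ and $B^3_0$ have degrees $8$ and $7$.
\end{Ex}

\end{document}
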